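\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathcal R}
\newcommand{\Sr}{\mathcal S}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lr}{\leftrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Generic dense free subgroups and free products\\ in full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R$ be an aperiodic measure-preserving equivalence relation whose ergodic components have cost less than $m$. We show that, among the $m$-tuples in the full group which generate $\R$, a generic one freely generates a dense subgroup and induces a totipotent action. This answers a question of Carderi, Gaboriau and Le Ma\^itre.

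The result comes from a theorem on arbitrary pairs of countable subgroups. If they generate $\R$ and are nowhere freely independent, then an arbitrarily small conjugation of one of them makes the group they generate dense.

In particular, every aperiodic transformation belongs to a pair of topological generators of its full group, which answers a question of Le Ma\^itre. Also, $\mathrm{PSL}_2(\Z)$ embeds densely in the full group of an ergodic relation exactly when the cost is less than $7/6$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\R$ be a measure-preserving equivalence relation with countable classes on a standard non-atomic probability space $(X,\mu)$. Its \textbf{full group} $[\R]$ consists of the measure-preserving bijections which preserve every class. It is a Polish group for the metric $d_u(S,T)=\mu(\{x:Sx\neq Tx\})$. A family of elements of $[\R]$ \textbf{generates $\R$} if the orbits of the group it generates are the $\R$-classes. Dense subgroups generate $\R$, but density is much stronger. For aperiodic $\R$ it forces the action to be highly transitive on almost every orbit \cite{EG} and totally non free \cite[Prop.~2.4]{LM18}.

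\subsection{Dense free subgroups}

For ergodic $\R$, Le Ma\^itre proved that $[\R]$ has a dense subgroup on $m$ generators if and only if $\Cost(\R)<m$ \cite{LM14}. He extended this to aperiodic relations in \cite{LM16}. The main theorem of \cite{LM18} states that, in the ergodic case, this subgroup can be taken free, with an action which is highly faithful and amenable onto almost every orbit. Carderi, Gaboriau and Le Ma\^itre \cite{CGLM} then obtained the following stronger property.

\begin{df}
A measure-preserving action of $\F_m$ with infinite orbits is \textbf{totipotent} if the conjugacy class of almost every stabilizer is dense in the space of infinite index subgroups of $\F_m$.
\end{df}

By approximating the trivial subgroup and the kernel of a surjection $\F_m\to\Z$, one sees that totipotent actions are highly faithful and amenable onto almost every orbit.

The dense subgroups in these results are specially constructed. Baire category arguments were used by Bowen \cite{Bow} and by Eisenmann and Glasner \cite{EG} to obtain other properties. Generic density was proved in \cite{LM16} for relations of cost one, in the space where the first generator is aperiodic. Two questions were left open.

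\begin{qu}[{\cite[Introduction]{CGLM}}]\label{qu:1}
Let $\R$ be ergodic of cost less than $m$. Can every $m$-tuple in $[\R]$ which generates $\R$ be approximated by $m$-tuples which generate a dense subgroup?
\end{qu}

\begin{qu}[{\cite[Question 1.9]{LM16}}]\label{qu:2}
Let $T$ be aperiodic, with orbit relation $\R_T$. Is $\la T,U\ra$ dense in $[\R_T]$ for some $U\in[\R_T]$, or even for a generic one?
\end{qu}

As reported in \cite{LM16}, Question \ref{qu:2} had a positive answer for transformations of rank one, by a method which did not reach Bernoulli shifts.

\subsection{Statement of the main results}

We answer both questions, with no ergodicity assumption.

\begin{thm}\label{thm:main}
Let $\R$ be aperiodic, and suppose that almost every ergodic component has cost less than $m$, where $m\geq2$ is an integer. The $m$-tuples which generate $\R$ form a non-empty $G_\delta$ subset of $[\R]^m$. In this Polish space, the tuples which freely generate a dense subgroup of $[\R]$ and induce a totipotent action form a dense $G_\delta$.
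\end{thm}

The cost hypothesis is necessary by \cite[Thm.~1.4]{LM16}. We deduce Theorem \ref{thm:main} from a statement in which two arbitrary actions are given and only their relative position may change.

An \textbf{alternating cycle} for two subgroups $\Gamma_1,\Gamma_2\leq[\R]$ is a sequence of points $x_0,\dots,x_{2n}=x_0$, with $n\geq1$ and $x_{j+1}\neq x_j$, such that $x_{j+1}\in\Gamma_1x_j$ for even $j$ and $x_{j+1}\in\Gamma_2x_j$ for odd $j$. The two orbit relations are freely independent when there is no such cycle.

\begin{thm}\label{thm:products}
Let $\R$ be aperiodic and let $\Gamma_1,\Gamma_2\leq[\R]$ be countable. Let $\ZZ$ be the set of $U\in[\R]$ such that $\Gamma_1$ and $U\inv\Gamma_2U$ together generate $\R$ and have an alternating cycle in almost every class. Then $\ZZ$ is a $G_\delta$ subset of $[\R]$, and for a generic $U\in\ZZ$ the group $\la\Gamma_1,U\inv\Gamma_2U\ra$ is dense in $[\R]$. If $\R$ is ergodic, this group is moreover generically the free product $\Gamma_1*\Gamma_2$.
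\end{thm}

The assumption on cycles cannot be dropped. If both groups act freely and there is no alternating cycle, then their free product acts freely, so it is discrete. Here are two applications.

\begin{cor}\label{cor:mate}
\begin{enumerate}[(1)]
\item If a countable group $\Gamma\leq[\R]$ generates the aperiodic relation $\R$, then the set of $U\in[\R]$ such that $\la\Gamma,U\ra$ is dense is a dense $G_\delta$. In particular Question \ref{qu:2} has a positive answer.
\item Let $\R$ be ergodic, $S\in[\R]$ and $m\geq2$. Then $S$ belongs to an $m$-tuple of topological generators of $[\R]$ if and only if
$$\Cost(\R)<m-1+\Cost(\R_S).$$
Thus in cost one, every non-trivial element belongs to a pair of topological generators.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:products}
\begin{enumerate}[(1)]
\item Let $\R$ be ergodic and let $\Gamma_1,\dots,\Gamma_n$ be non-trivial countable amenable groups, $n\geq2$. Then $\Gamma_1*\dots*\Gamma_n$ has a dense embedding into $[\R]$ for which every factor acts freely if and only if
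$$\Cost(\R)<\sum_{i=1}^n\Big(1-\frac1{|\Gamma_i|}\Big).$$
If the factors are finite, the same inequality characterizes the existence of any dense embedding.
\item Every free product of two non-trivial countable groups, other than $\Z/2*\Z/2$, embeds densely into the full group of some ergodic relation.
\end{enumerate}
\end{cor}

Several ingredients come from earlier work. Moon and Stalder \cite{MS} conjugate one factor by a generic permutation to obtain highly transitive actions of free products. Separating transformations by means of coprime periods is a device of \cite{LM14,LM18}. Lemma \ref{lem:repair} is a form of edge sliding, see \cite{Gab,MT}. Isolating one coordinate of a wreath product by commutators goes back to \cite{NN}. The finite partition in Lemma \ref{lem:normal} also appears in \cite[\S3.1]{CGLM}.

The paper is organized as follows. Section \ref{sec:prelim} lists the results we use. In Section \ref{sec:patterns} we encode $U$ by a bipartite graph and show that every admissible finite pattern generically occurs in it. In Section \ref{sec:periodic} we show that products $\lambda\gamma$ of elements of the two factors are generically periodic, which provides elements of small support. Theorem \ref{thm:products} is proven in Section \ref{sec:dense}. Theorem \ref{thm:main} and the corollaries are proven in Section \ref{sec:main}.

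\section{Preliminaries}\label{sec:prelim}

Null sets are neglected, and all sets and choices are Borel. A set is \textbf{complete} if it meets almost every class. For an invariant set $Y$, we view $[\R_{|Y}]$ as a subgroup of $[\R]$. We write $[[\Sr]]$ for the set of partial isomorphisms with graph in $\Sr$, and $\E_\Sr$ for the conditional expectation onto the $\Sr$-invariant sets. A transformation is \textbf{periodic} if all its orbits are finite, and $\Per(f)$ is the set of periodic points of $f$. Our commutator is $[a,b]=aba\inv b\inv$. We refer to \cite{Gab,KM} for graphings and cost. Results of \cite{LM16} are numbered as in its arXiv version.

\begin{lem}\label{lem:select}
Let $\R$ be aperiodic and let $\mathcal F$ be a Borel family of non-empty finite sets, each contained in a class. Then $\mathcal F$ has a subfamily of pairwise disjoint sets, with union of arbitrarily small measure, which has infinitely many members in almost every class containing a member of $\mathcal F$.
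\end{lem}
\begin{proof}
Take a maximal disjoint subfamily \cite[Lem.~7.3]{KM}. By invariance of the measure, a Borel set meets almost every class in an empty or infinite set. So we can thin out the subfamily with the marker lemma \cite[Lem.~6.7]{KM}.
\end{proof}

We also use the following known facts.

\begin{enumerate}[(F1)]
\item If $\E_\Sr1_A\leq\E_\Sr1_{A'}$, then some element of $[[\Sr]]$ maps $A$ into $A'$, and onto $A'$ in case of equality. This is a standard exhaustion argument, see \cite[Prop.~2.3]{LM16}.
\item If $\Sr$ is the join of countably many relations $\Sr_n$, then $\bigcup_n[\Sr_n]$ generates a dense subgroup of $[\Sr]$ \cite[Thm.~4.7]{KT}.
\item Every closed normal subgroup of $[\Sr]$ equals $[\Sr_{|Y}]$ for some $\Sr$-invariant set $Y$ (Dye, see \cite[Thm.~1.1]{LM16}). We need this only for aperiodic $\Sr$.
\item Every aperiodic relation contains an aperiodic hyperfinite relation $\Sr_0$ with the same invariant sets. The group $[\Sr_0]$ has a dense free subgroup with a basis $(T,S)$ in which $T$ is aperiodic \cite[Prop.~2.4 and Thm.~1.7]{LM16}.
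\item If $\R_0\subseteq\R$ is ergodic and hyperfinite and $c>\Cost(\R)$, then $\R$ is generated by $\R_0$ and a graphing of cost less than $c-1$ \cite[Lem.~III.5]{Gab}.
\end{enumerate}

\section{Gluings and patterns}\label{sec:patterns}

Until the end of Section \ref{sec:dense} we work in the setting of Theorem \ref{thm:products}, and we assume that $\ZZ$ is not empty.

\subsection{The graph of a gluing}

Let $\widetilde X=X_1\sqcup X_2$ consist of two copies of $X$, called the \textbf{sides}, each carrying $\mu$. Two points of $\widetilde X$ are in the same class when their images in $X$ are. The group $\Gamma_i$ acts on $X_i$ and fixes the other side. We call the points of $\widetilde X$ \textbf{half-edges}, and the $\Gamma_i$-orbits in $X_i$ \textbf{vertices}.

A \textbf{gluing} is an involution $\sigma$ of $\widetilde X$ which preserves the classes and exchanges the sides. We identify it with the element $U\in[\R]$ such that $\sigma(x,1)=(Ux,2)$. Its \textbf{edges} are the pairs $\{x,\sigma x\}$. They turn the set of vertices into a bipartite multigraph.

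We identify $X$ with $X_1$, so a point of $X$ names an edge. The gluing makes $\Gamma_1*\Gamma_2$ act on $X$, with $\lambda\in\Gamma_2$ acting as $U\inv\lambda U$. Let $G_\sigma\leq[\R]$ be the image of this action.

We have $\sigma\in\ZZ$ exactly when the graph of almost every class is connected and contains a cycle. Two parallel edges count as a cycle. For $g\in[\R]$, the measure of $\{x:gx\in G_\sigma x\}$ is a lower semicontinuous function of $\sigma$. So is the measure of the union of the classes containing a cycle. Hence $\ZZ$ is a $G_\delta$.

An infinite connected graph with a cycle has a vertex of degree at least three. So on almost every class both groups act non-trivially and some vertex has at least three half-edges.

Let $\sigma\in\ZZ$. A complete $\sigma$-invariant set $D$ is \textbf{removable} if almost every class stays connected when the edges in $D$ are deleted. In that case every gluing which agrees with $\sigma$ outside $D$ is in $\ZZ$. One obtains a removable set by choosing one edge in each member of a complete family of edge-disjoint cycles.

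\subsection{Generic gluings are rich}

\begin{df}
A \textbf{pattern} is a finite connected directed graph $P$, with arrows labelled by elements of $\Gamma_1\sqcup\Gamma_2$, which has a \textbf{port}: a point which meets no $\Gamma_1$-arrow or meets no $\Gamma_2$-arrow. The \textbf{$i$-pieces} of $P$ are the connected components that remain when only the $\Gamma_i$-arrows are kept.

A \textbf{copy} of $P$ is an injective map $P\to X$ which respects the arrows for the action of $\Gamma_1*\Gamma_2$. Copies of $i$-pieces in $X_i$ are defined likewise, and do not depend on $\sigma$. The pattern is \textbf{admissible} on a class if this class contains a copy of each piece. A gluing $\sigma\in\ZZ$ is \textbf{rich} if almost every class contains a copy of every pattern which is admissible on it.
\end{df}

\begin{prop}\label{prop:rich}
The rich gluings form a dense $G_\delta$ in $\ZZ$.
\end{prop}
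\begin{proof}
There are countably many patterns, so we fix one, $P$. The measure of the union of the classes containing a copy of $P$ is lower semicontinuous in $\sigma$. It therefore suffices to prove density. By symmetry we assume that the port $x_*$ meets no $\Gamma_2$-arrow.

Let $\sigma\in\ZZ$ and $N=2|P|$. By Lemma \ref{lem:select}, in almost every class on which $P$ is admissible we can choose:
\begin{itemize}
\item a finite connected subgraph $H$ containing $N$ edge-disjoint cycles;
\item injections $\phi_i:P\to X_i$ which respect the $\Gamma_i$-arrows and avoid the half-edges of the edges of $H$;
\item a finite connected subgraph $K$ containing $H$ and all the edges through the half-edges $\phi_i(x)$.
\end{itemize}

We now change the matching between the half-edges of the edges of $K$. Delete one edge in each of the $N$ cycles. Then $H$ stays connected and has $N$ unmatched half-edges on each side. Next delete the at most $N$ edges through the $\phi_i(x)$, and add the edges $\{\phi_1(x),\phi_2(x)\}$ for $x\neq x_*$.

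At most $N$ components of the resulting graph do not contain $H$. Each has an unmatched half-edge. Indeed, since $P$ is connected, a component containing an added edge contains $\phi_1(x_*)$, and any other component contains a half-edge of a deleted edge. Join each of these components to $H$ by one edge, and match the remaining half-edges arbitrarily.

The new finite graph is connected. It has as many vertices and edges as $K$, so it has a cycle. Moreover $\phi_1$ is now a copy of $P$.

By Lemma \ref{lem:select}, we can perform this operation simultaneously on disjoint configurations, of arbitrarily small total measure, in almost all the classes under consideration. The endpoints of each old edge remain connected, so the new gluing is in $\ZZ$.
\end{proof}

\begin{lem}\label{lem:faithful}
If $\R$ is ergodic and $\sigma$ is rich, then $\Gamma_1*\Gamma_2\to G_\sigma$ is injective.
\end{lem}
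\begin{proof}
Given a non-empty reduced word, the path which spells it is an admissible pattern, whose first point is a port. The word moves this point in every copy.
\end{proof}

\begin{lem}\label{lem:normal}
Let $\sigma$ be rich and let $\Sr\subseteq\R$ be a subrelation normalized by $G_\sigma$. Suppose that, for some complete set $B$, the relations $\Sr_{|B}$ and $\R_{|B}$ have the same invariant sets. Then $\Sr=\R$.
\end{lem}
\begin{proof}
The hypotheses pass to almost every ergodic component, once the groups $\Gamma_i$ are replaced by their images. So we assume that $\R$ and $\Sr_{|B}$ are ergodic. Exchanging the sides if necessary, we find $s,s'\in\Gamma_1$ such that the three-point piece $y\xleftarrow{s}x\xrightarrow{s'}z$ has a copy. For every non-trivial $t$ in either group, the two-point piece $x\xrightarrow{t}y$ has a copy as well. Fix $\lambda\in\Gamma_2\setminus\{1\}$.

We first show that $\Sr$ is ergodic. The translates under $G_\sigma$ of the $\Sr$-saturation of $B$ are ergodic components of $\Sr$ of positive measure. They form a finite partition of $X$, on which $G_\sigma$ acts transitively. Choose $n\geq1$ such that $(\lambda s)^n$ acts trivially on the partition. Choose finite sets $F_i\subseteq\Gamma_i\setminus\{1\}$ which represent all the non-trivial permutations of the cells induced by $\Gamma_i$.

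Start with a long path
$$x_0\xrightarrow{s}y_0\xrightarrow{\lambda}x_1\xrightarrow{s}y_1\xrightarrow{\lambda}\cdots$$
and add arrows $x_j\xrightarrow{s'}z_j$. In any copy, the points $z_0,z_n,z_{2n},\dots$ lie in a single cell $Q$. For each $t\in F_2$, take two unused points $z,z'$ of this list and add the arrow $z\xrightarrow{t}z'$. For each $t\in F_1$, take two more unused points $z,z'$ and new points $v,v'$, and add
$$z\xrightarrow{\lambda}v,\qquad z'\xrightarrow{\lambda}v',\qquad v\xrightarrow{t}v'.$$
This is an admissible pattern with port $x_0$. A copy of it shows that $\Gamma_2$ fixes $Q$, and then that $\Gamma_1$ fixes $\lambda Q=Q$. Hence $Q=X$ and $\Sr$ is ergodic.

For $g\in G_\sigma$ the set $\{x:gx\,\Sr\,x\}$ is $\Sr$-invariant. So $[\Sr]$ contains every $g\in G_\sigma$ with a non-null set of fixed points. Let $\gamma\in\Gamma_1$ and $\lambda\in\Gamma_2$ be any non-trivial elements. Consider the cycles spelling $\lambda s$ and $\lambda\gamma\lambda s$, each with a port attached to its initial point by an $s'$-arrow. They are admissible patterns. Thus both words lie in $[\Sr]$, and so does $\lambda\gamma$.

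Since $|\Gamma_1|\geq3$, every element of $\Gamma_1$ is a quotient $\gamma\inv\gamma'=(\lambda\gamma)\inv\lambda\gamma'$ of non-trivial elements. So $[\Sr]$ contains $\Gamma_1$, hence all of $G_\sigma$.
\end{proof}

\subsection{Three patterns}

Given $\gamma\in\Gamma_1$ and $\lambda\in\Gamma_2$, we write $w=\lambda\gamma$.

\begin{lem}\label{lem:three}
Consider almost any class. After possibly exchanging the sides, there are $\gamma\in\Gamma_1$, $\lambda\in\Gamma_2$ acting non-trivially on it, a pattern $P$ admissible on it, a point $e\in P$ and words $\delta_1,\dots,\delta_r\in\Gamma_1*\Gamma_2$, such that in every copy of $P$:
\begin{enumerate}[(i)]
\item the edge $e$ lies on a cycle whose edges belong to the copy;
\item the $w$-orbits of $e$ and $\gamma\inv e$ are distinct, have finite lengths $n_1,n_2$ depending only on $P$, and their union $\Phi$ is contained in the copy, as is $\gamma\Phi$;
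\item $\delta_1\Phi\cap\dots\cap\delta_r\Phi=\{e\}$.
\end{enumerate}
\end{lem}
\begin{proof}
All identities between group elements refer to their action on the class. One of the following three cases occurs, up to exchanging the sides.

\emph{(a) There are $\gamma,\lambda$ with $\gamma^2\neq1$ and $\lambda^2\neq1$.} Take the arrows
$$\gamma:\ x_0\to x_1\to x_2,\quad y_0\to y_1\to y_2;\qquad\quad\lambda:\ x_2\to x_1\to y_0,\quad y_1\to x_0.$$
The port is $y_2$, and $e=x_1$ is parallel to $x_2$. The two orbits are $\{x_1\}$ and $\{x_0,y_0\}$, and $\Phi\cap\gamma\Phi=\{e\}$.

\emph{(b) There are $\gamma,\lambda$ with $\gamma^2\neq1$ and $\lambda^2=1\neq\lambda$.} Take
\begin{align*}
\gamma&:\ x_0\to x_1\to x_2,\quad y_0\to y_1\to y_2,\quad z_0\to z_1\to z_2;\\
\lambda&:\ x_1\lr y_1,\quad x_2\lr y_0,\quad y_2\lr z_0,\quad z_1\lr x_0.
\end{align*}
The port is $z_2$, and $e=x_1$ lies on the closed trail $x_1,x_2,y_0,y_1$. The two orbits are $(x_1,y_0)$ and $(x_0,y_1,z_0)$. We have $\Phi\cap\gamma\Phi=\{x_1,y_1\}$, which $w^2$ maps to $\{x_1,x_0\}$. Hence $\Phi\cap\gamma\Phi\cap w^2\gamma\Phi=\{e\}$.

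\emph{(c) Both groups have exponent two.} They are then abelian. A vertex with three half-edges, say on side 1, gives $\gamma,\gamma'\in\Gamma_1$ and a point $x$ such that $x,\gamma x,\gamma'x,\gamma'\gamma x$ are distinct. Choose $\lambda\neq1$ and take
\begin{align*}
\gamma&:\ x\lr y,\quad z\lr z'',\quad p_3\lr p_4;\\
\gamma'&:\ x\lr x',\quad y\lr y',\quad z\lr z',\quad p_1\lr p_2;\\
\lambda&:\ x\lr y,\quad x'\lr z,\quad z'\lr z'',\quad y'\lr p_1,\quad p_2\lr p_3,\quad p_4\lr p_5.
\end{align*}
The port is $p_5$, and $e=x$ is parallel to $y$. The two orbits are $\{x\}$ and $\{y\}$. The word $\delta=\gamma'\lambda\gamma\lambda\gamma'\lambda\gamma'$ fixes $x$ and sends $y$ to $\gamma'p_5\notin\{x,y\}$. Hence $\Phi\cap\delta\Phi=\{e\}$.
\end{proof}

\section{Periodic words}\label{sec:periodic}

\subsection{Restoring connectedness}

The next lemma lets us perturb a gluing without regard for connectedness, and repair it afterwards. If $\tau$ is a gluing and $D$ is $\tau$-invariant, let $\Sr_\tau$ be the relation on $\widetilde X$ generated by the vertices and the $\tau$-edges outside $D$.

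\begin{lem}\label{lem:repair}
Let $\sigma\in\ZZ$, let $D$ be removable and let $\epsilon>0$. Suppose that the gluing $\tau$ agrees with $\sigma$ on $D$ and is close enough to $\sigma$. Then there are an $\Sr_\tau$-invariant set $Z$ with $\mu(Z)<\epsilon$ and a gluing $\sigma'\in\ZZ$ which agrees with $\tau$ outside $D\cup Z$.
\end{lem}
\begin{proof}
Put $C=\{x:\tau x\neq\sigma x\}$ and $D_i=D\cap X_i$. The set $C$ is invariant under $\sigma$ and $\tau$, and disjoint from $D$. The classes of $\Sr_\sigma$ are the whole classes, so $\E_{\Sr_\sigma}1_{D_i}>0$ almost everywhere.

By the mean ergodic theorem, $\E_{\Sr_\sigma}1_{D_i}$ is an $L^2$-limit of convex combinations of translates of $1_{D_i}$. Here we translate by words in $\Gamma_1$, $\Gamma_2$ and the involution equal to $\sigma$ outside $D$ and to the identity on $D$. Replacing $\sigma$ by a nearby $\tau$ changes a given combination only slightly, and $\E_{\Sr_\tau}$ sends the new combination to $\E_{\Sr_\tau}1_{D_i}$. Since $\E_{\Sr_\tau}$ is a contraction which fixes $\E_{\Sr_\sigma}1_{D_i}$, we get $\E_{\Sr_\tau}1_{D_i}\to\E_{\Sr_\sigma}1_{D_i}$ in $L^2$ as $\tau\to\sigma$. Also $\E_{\Sr_\tau}1_C\to0$ in $L^1$. Therefore
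$$Z=\big\{\E_{\Sr_\tau}1_C\geq\min_i\E_{\Sr_\tau}1_{D_i}\big\}$$
has measure less than $\epsilon$ when $\tau$ is close to $\sigma$.

By (F1) there is a side-preserving $\theta\in[[\Sr_\tau]]$ which maps $C\setminus Z$ into $D$. Extend it by the identity on $C\cap Z$. The $\tau$-invariant set $D\cup(C\cap Z)$ is the disjoint union of $\theta(C)$ and $D'=D\setminus\theta(C)$. Both $D\cup(C\cap Z)$ and $\theta(C)$ have the same conditional measure on the two sides, so $D'$ does too. Moreover $D'$ is complete: it contains $D\cap Z$, and it meets almost every $\Sr_\tau$-class outside $Z$ because the inequality there is strict.

Let $\sigma'$ be $\tau$ outside $D\cup(C\cap Z)$ and $\theta\sigma\theta\inv$ on $\theta(C)$. On $D'$ take any matching, using (F1).

We claim that the $\sigma'$-edges outside $D'$ connect almost every class. They include the $\sigma$-edges outside $C\cup D$. They also include the $\tau$-edges outside $D\cup Z$, so they connect $x$ to $\theta x$ for every $x\in C$. As $\{\theta x,\theta\sigma x\}$ is one of them, they connect $x$ to $\sigma x$ for $x\in C$. The claim follows since $D$ is removable for $\sigma$. Since $D'$ is complete, we get $\sigma'\in\ZZ$.
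\end{proof}

\subsection{Closing infinite orbits}

\begin{prop}\label{prop:periodic}
Let $\gamma\in\Gamma_1$ and $\lambda\in\Gamma_2$, and let $X^+$ be the union of the classes on which both act non-trivially. For a generic $\sigma\in\ZZ$, the element $w=\lambda\gamma$ is periodic on $X^+$.
\end{prop}
\begin{proof}
Gluings on $X^+$ and on its complement vary independently, so we assume $X^+=X$. Let $\pi$ act as $\gamma$ on $X_1$ and as $\lambda$ on $X_2$, and put $f=\sigma\pi$. Then $f^2=w$ on $X_1$, and $f(\gamma\inv x)=\sigma x$ for $x\in X_1$.

As $\sigma'\to\sigma$ we have
\begin{equation}\label{eq:lsc}
\mu\big(\Per(\sigma\pi)\setminus\Per(\sigma'\pi)\big)\to0.
\end{equation}
So $\sigma\mapsto\mu(\Per(\sigma\pi))$ is lower semicontinuous on $\ZZ$, and it is continuous at a generic point. Let $\sigma$ be a rich point of continuity. We assume that $Y=\widetilde X\setminus\Per(f)$ is not null, and derive a contradiction.

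\medskip\noindent\emph{Step 1: there is a removable set contained in $\Per(f)$.}
It suffices to find, in almost every class, an edge on a cycle whose two half-edges are $f$-periodic. If $\gamma^2$ or $\lambda^2$ is non-trivial on the class, use the edge $e$ of pattern (a) or (b) in Lemma \ref{lem:three}, exchanging the sides if necessary.

Otherwise take a vertex with at least three half-edges, say on side 1. It contains a $\gamma$-invariant pair $\{u,v\}$ and a third half-edge $u'$. Form the pattern on $\{u,v,u'\}$ which records the action of $\gamma$ on $\{u,v\}$, has $\Gamma_1$-arrows from $u$ to $v$ and to $u'$ realized in this vertex, and has $\lambda$-arrows $u\lr v$. It is admissible, with port $u'$. In a copy, $u$ and $v$ are parallel edges which form a set invariant under $\gamma$ and $\lambda$. So the edge $u$ is as required.

\medskip\noindent\emph{Step 2: cutting orbits into segments.}
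Fix a removable set $D_0\subseteq\Per(f)$. By taking it small and applying Lemma \ref{lem:select}, we find a non-null set $B\subseteq Y$ and pairwise disjoint $\sigma$-invariant sets $K(x)$, for $x\in B$, with the following properties. The set $K(x)$ lies in the class of $x$, avoids $D_0$, and has at most $10$ points. It contains $x$ and, on each side, two distinct points of the form $a,\pi a$.

Shrinking $B$, we may assume that for some $R$, the $f$-orbit of each $x\in B$ meets $K(x)$ only at points $f^jx$ with $|j|\leq R$. Let $y(x)$ be the first of these points and $s(x)$ the last. Let $Y_0$ be the $f$-saturation of $B$, and put $c=2^{-23}\mu(Y_0)>0$.

Now let $\epsilon>0$, and choose a removable set $D\subseteq D_0$ with $\mu(D)<\epsilon$. By the marker lemma there is a set $B'\subseteq B$, of arbitrarily small measure, which meets almost every $f$-orbit in $Y_0$ with gaps larger than $2R$. For $x\in B'$ let $x'$ be the next point of $B'$ on its orbit, and let
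$$I(x)=\{s(x),fs(x),\dots,f\inv y(x')\}.$$
These segments are disjoint. They cover at least half of $Y_0$ if $B'$ is small. By the choice of $s(x)$ and $y(x')$, the segment $I(x)$ meets $K(x)\cup K(x')$ only at $s(x)$.

For distinct $x,z\in B'$, write $x\to z$ if $K(x)\cup K(x')$ meets $I(z)$. Each $x$ has at most $20$ successors, and $x'$ is one of them. Give $x$ the weight $|I(x)|$. Choose a finite partition of $B'$ so fine that the points with no successor in their own cell carry at least half of the weight.

Select each cell independently with probability $1/2$. Let $B''$ be the set of points whose cell is selected while none of the cells of their successors is. The expected weight of $B''$ is at least $2^{-22}$ times the total. So for some selection, the segments $I(x)$ with $x\in B''$ cover a set of measure at least $c$. There is no arrow between points of $B''$. In particular the sets $K(x)\cup K(x')$, $x\in B''$, are disjoint.

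\medskip\noindent\emph{Step 3: closing the segments.}
Let $\tau$ agree with $\sigma$ outside the sets $K(x)\cup K(x')$, $x\in B''$. On such a set we define it as follows. Put $t=\sigma y(x')$, which is the image under $\pi$ of the last point of $I(x)$.
\begin{itemize}
\item If $t$ and $s(x)$ are on opposite sides, match them.
\item Otherwise take distinct $a,\pi a\in K(x)$ on the other side. Match $t$ with $a$, and $\pi a$ with $s(x)$.
\end{itemize}
Match the remaining half-edges of $K(x)\cup K(x')$ arbitrarily.

No point of $I(x)$ other than $s(x)$ lies in a modified set. Hence $I(x)$, or $I(x)\cup\{a\}$ in the second case, is a finite orbit of $\tau\pi$. This orbit avoids $D$, so it lies in one $\Sr_\tau$-class.

If $B'$ is small enough, then $\tau$ differs from $\sigma$ on a set of measure less than $\epsilon$, and Lemma \ref{lem:repair} provides $Z$ and $\sigma'\in\ZZ$. Each of our finite orbits is either contained in $Z$ or is an orbit of $\sigma'\pi$. Thus $\sigma'$ differs from $\sigma$ on a set of measure less than $3\epsilon$, and
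$$\mu(Y\cap\Per(\sigma'\pi))\geq c-\epsilon.$$
Since $c$ does not depend on $\epsilon$, this and \eqref{eq:lsc} contradict continuity at $\sigma$.
\end{proof}

\section{Dense free products}\label{sec:dense}

We now prove Theorem \ref{thm:products}. The last assertion follows from Proposition \ref{prop:rich} and Lemma \ref{lem:faithful}, so it remains to prove generic density.

Lemma \ref{lem:three} involves only countably many possible data $(\gamma,\lambda,P,e,\delta_1,\dots,\delta_r)$. Fix one such datum, exchanging the sides if necessary. Let $X'$ be the union of the classes on which $P$ is admissible, so that $X'\subseteq X^+$. These sets $X'$ cover $X$. By (F2), it is enough to show that $\overline{G_\sigma}\supseteq[\R_{|X'}]$ for a generic $\sigma$.

Fix $g\in[\R_{|X'}]$ and $\epsilon>0$. The condition $d_u(g,G_\sigma)<\epsilon$ is open. By separability and Baire's theorem, we only have to show that it is dense in $\ZZ$.

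Let $\sigma$ be rich, with $w$ periodic on $X^+$, and let $\eta>0$. Such gluings are dense by Propositions \ref{prop:rich} and \ref{prop:periodic}. Replacing $\Gamma_2$ by a conjugate, we assume that $\sigma$ corresponds to $U=1$. For $A\in[\R]$ and $u\in\Gamma_1*\Gamma_2$, we write $u_A$ for the action of $u$ under the gluing $A$. We shall find $A'\in\ZZ$ with $\mu(\supp A')<\eta$ such that some $u_{A'}$ is within $\epsilon$ of $g$.

\subsection{Twisting a tower}\label{sec:tower}

Let $X''\subseteq X'$ be any non-null invariant set. Almost every class in $X''$ contains two disjoint copies of $P$. Let $e,e'$ be their marked points, and let $\Phi,\Phi'$ be the sets given by Lemma \ref{lem:three}(ii). By (i), the class stays connected when both edges $e,e'$ are deleted.

A word applied letter by letter to a point traces a walk in the graph. A letter of $\Gamma_2$ which takes $y$ to $y'$ crosses the edge $y$ and then the edge $y'$. So there are words $u,u',u''$ such that:
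\begin{itemize}
\item $ue=e$, and the walk of $u$ from $e$ crosses $e$ once and never crosses $e'$;
\item $u'e=e$, and the walk of $u'$ from $e$ crosses $e'$ once and never crosses $e$;
\item $u''e=e'$.
\end{itemize}
Apply the words $w,u,u',u'',\delta_1,\dots,\delta_r$ letter by letter to all the points of the two copies. Let $I$ be the finite labelled graph formed by the points visited and the steps taken.

There are countably many possibilities for these words and this graph. Fix one which occurs in a non-null set of classes. Lemma \ref{lem:select} gives a non-null set $B\subseteq X''$ and maps $\iota_i:B\to B_i$ in $[[\R]]$, for $i\in I$, such that the \textbf{sheets} $B_i$ are disjoint, $\iota_e$ is the identity, and $s\iota_i=\iota_j$ for each step $i\xrightarrow{s}j$. By taking this tower small and restricting it to an invariant set, we may assume that its conditional measure is everywhere less than $\eta$. For $k\in[\R_{|B}]$, let $k^{(i)}$ be $\iota_ik\iota_i\inv$ on $B_i$ and the identity elsewhere.

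Apply (F4) to $\R_{|B}$ to get $\Sr_0$, $T$ and $S$. Put
$$A=T^{(e)}S^{(e')}.$$
Let $\alpha_e=T$, $\alpha_{e'}=S$, and $\alpha_i=1$ for the other $i$. For a step $i\xrightarrow{s}j$ we have
\begin{equation}\label{eq:step}
s_A\iota_i=\iota_j\ \text{ if }s\in\Gamma_1,\qquad s_A\iota_i=\iota_j\alpha_j\inv\alpha_i\ \text{ if }s\in\Gamma_2.
\end{equation}
In particular
\begin{equation}\label{eq:loops}
u_A\iota_e=\iota_eT^{\pm1}\qquad\text{and}\qquad u'_A\iota_e=\iota_eS^{\pm1}.
\end{equation}

Let $W=\bigcup_{i\in\Phi}B_i$, $W'=\bigcup_{i\in\Phi'}B_i$ and $n=n_1n_2$. Both sets are $w_A$-invariant, and $w_A=w$ outside them. By \eqref{eq:step}, $w_A^n$ preserves each of their sheets. It acts as $T^{-n_2}$ on the sheets of the $w$-orbit of $e$, and as $T^{n_1}$ on those of the $w$-orbit of $\gamma\inv e$. It acts by powers of $S$ on the sheets of $W'$.

Let $h$ be $w_A^n$ on $W$ and the identity elsewhere. For any $v\in[\R]$, put
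$$\kappa_A(v)=\Big[\cdots\big[\,[\,[v,\gamma],\,u'_Av(u'_A)\inv],\ (\delta_1)_Av(\delta_1)_A\inv\big],\ \dots,\ (\delta_r)_Av(\delta_r)_A\inv\Big].$$

For $v=h$, the element $[h,\gamma]$ and the conjugates of $h$ in this formula preserve every sheet and are trivial outside the tower. They act on each sheet by an element of the free group $\la T,S\ra$. The conjugate of $h$ by $(\delta_l)_A$ is supported on the sheets of $\delta_l\Phi$. So Lemma \ref{lem:three}(iii) gives $\kappa_A(h)=k^{(e)}$ for some $k\in\la T,S\ra$.

We claim that $k\neq1$. On the sheet $B_e$, the element $[h,\gamma]$ acts as $T^{-n_1-n_2}$, while $u'_Ah(u'_A)\inv$ acts as $S^{\pm1}T^{-n_2}S^{\mp1}$. Their commutator is a non-trivial element of the derived subgroup of $\la T,S\ra$. Each subsequent entry acts on $B_e$ as a conjugate of a non-zero power of $T$. The centralizer of such an element meets the derived subgroup trivially, and the claim follows by induction.

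Finally we replace $B$ by the $\Sr_0$-saturation of $\supp k$, and restrict all the data accordingly. Then $\supp k$ is complete for $\Sr_0$, the pair $(T,S)$ still generates a dense subgroup of $[\Sr_0]$, and $T$ is still aperiodic. We say that the tower is \textbf{built over} the $\R$-saturation of $B$, which is a non-null invariant subset of $X''$.

\subsection{The limit group}

By exhaustion, $X'$ is a countable disjoint union of invariant sets $Y_j$ with a tower built over each. We index the data of the $j$-th tower by $j$. Choose $q$ such that $Y_1\cup\dots\cup Y_q$ covers $X'$ up to measure $\epsilon/2$. Let $g_0$ be $g$ on this union and the identity elsewhere.

From now on $A=A_1\cdots A_q$, so that $\mu(\supp A)<\eta$. Let $G$ be the closed group generated by $\Gamma_1$, $A\inv\Gamma_2A$ and the elements
$$\kappa_{j,A}(h_j)=k_j^{(e)},\qquad j\leq q.$$

We show that $G\supseteq[\R_{|Y_j}]$ for each $j\leq q$, dropping the index $j$ from the data of the tower. The set $\{a\in[\Sr_0]:a^{(e)}\in G\}$ is a closed subgroup of $[\Sr_0]$. By \eqref{eq:loops} it is normalized by $T$ and $S$, so it is normal. It contains $k$, whose support is complete, so it is all of $[\Sr_0]$ by (F3).

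Conjugating by $u''_A$ shows that $a^{(e')}\in G$ for all $a\in[\Sr_0]$. Hence $A_j\in G$. Conjugating $A\inv\Gamma_2A$ by $A_j$, we see that every element of $G_\sigma$ agrees on $Y_j$ with an element of $G$.

Let $\Sr$ be the relation on $Y_j$ generated by the $G_\sigma$-conjugates of $\Sr_0$. By (F2) we have $[\Sr]\subseteq G$. By Lemma \ref{lem:normal}, applied on $Y_j$, we have $\Sr=\R_{|Y_j}$, as desired.

It follows that some word $\omega$ in $\Gamma_1$, $A\inv\Gamma_2A$ and the $\kappa_{j,A}(h_j)$ is at distance less than $\epsilon/2$ from $g_0$. We fix this word.

\subsection{Passing to periodic twists}

Replace $T_j$ and $S_j$ by nearby elements $T'_j,S'_j\in[\Sr_{0,j}]$, and define $A'$ and $h'_j$ by the same formulas as before. The sheets of $e$ and $e'$ define a removable set over each $Y_j$, so $A'\in\ZZ$. Also $\mu(\supp A')<\eta$.

Since $\omega$ is fixed, there is $\epsilon'>0$ with the following property. Suppose that $T'_j,S'_j$ are $\epsilon'$-close to $T_j,S_j$, and that $v_j\in[\R]$ agrees with $h'_j$ on $X^+$ outside a set of measure less than $\epsilon'$. Suppose also that $\kappa_{j,A'}(v_j)$ is trivial outside $X^+$. Then $\omega$, evaluated with $A'$ and the $\kappa_{j,A'}(v_j)$, is still at distance less than $\epsilon/2$ from $g_0$. We now arrange for the $v_j$ to be powers of $w_{A'}$.

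First use Rokhlin's lemma to choose periodic $S'_j$ which are $\epsilon'$-close to the $S_j$. The restriction of $w_{A'}$ to $X^+\setminus\bigcup_{j\leq q}W_j$ is then periodic, and it does not depend on the $T'_j$. Choose $M\geq1$ such that its $M$-th power has support of measure less than $\epsilon'$.

Next choose distinct large primes $p_1,\dots,p_q>M$. As $T_j$ is aperiodic, Rokhlin's lemma gives $T'_j$ which is $\epsilon'$-close to $T_j$ and satisfies $(T'_j)^{p_j}=1$. Then $(h'_j)^{p_j}=1$ as well. Choose $N_j$ which is congruent to $1$ modulo $p_j$ and divisible by $M$ and by the other primes $p_l$. Put
$$v_j=w_{A'}^{\,nN_j}.$$
This element equals $h'_j$ on $W_j$ and is trivial on the other sets $W_l$. On the rest of $X^+$ it is trivial outside a set of measure less than $\epsilon'$.

On a class outside $X^+$, either $\gamma$ is trivial or $v_j$ is a power of $\gamma$. In both cases $[v_j,\gamma]$ is trivial there, and hence so is $\kappa_{j,A'}(v_j)$.

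The evaluation of $\omega$ is therefore an element of $\la\Gamma_1,(A')\inv\Gamma_2A'\ra$ at distance less than $\epsilon$ from $g$. This proves Theorem \ref{thm:products}.\qed

\section{Proof of the main theorem}\label{sec:main}

\subsection{Moving one generator}

Let $\R$ be aperiodic, and suppose that a countable group $\Gamma\leq[\R]$ and an element $T\in[\R]$ together generate $\R$. Consider the multigraph on $X$ with edges $(x,\gamma x)$, for $\gamma\in\Gamma$, and $(x,Tx)$. We call $T$ \textbf{redundant} over $\Gamma$ if almost every class contains a cycle through a $T$-edge. Loops count as cycles.

\begin{prop}\label{prop:one}
The element $T$ is redundant over $\Gamma$ whenever $\la\Gamma,T\ra$ is dense. Conversely, if $T$ is redundant over $\Gamma$, then $T$ is a limit of elements $T'$ such that $\la\Gamma,T'\ra$ is dense.
\end{prop}
\begin{proof}
Suppose that no $T$-edge lies on a cycle in some non-null invariant set $Y$. The signed number of $T$-edges on a path from $x$ to $y$ is then a well-defined integer $c(x,y)$ for $(x,y)\in\R_{|Y}$. The function $x\mapsto c(x,gx)$ is constant on $Y$ for all $g\in\la\Gamma,T\ra$, hence for all $g$ in the closure. It is not constant for an involution which swaps $x$ and $Tx$ for $x$ in a small non-null subset of $Y$. So $\la\Gamma,T\ra$ is not dense.

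Now suppose that $T$ is redundant. A simple cycle through a $T$-edge is either a finite $T$-orbit or splits into maximal arcs which give an alternating cycle for $\Gamma$ and $\la T\ra$.

In the classes which contain finite $T$-orbits, use Lemma \ref{lem:select} to choose disjoint pairs of such orbits, of small total measure. Multiply $T$ by the involution which exchanges one point of each orbit of a pair. The resulting element $T_1$ is close to $T$, and its orbits are obtained by merging the pairs.

In the bipartite graph of $\Gamma$-orbits and $T$-orbits, we have identified distinct vertices of a connected graph, which creates a cycle. So $\Gamma$ and $\la T_1\ra$ generate $\R$ and have an alternating cycle in almost every class. By Theorem \ref{thm:products}, $\la\Gamma,U\inv T_1U\ra$ is dense for some $U$ arbitrarily close to the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

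The space of tuples which generate $\R$ is a $G_\delta$ for the same reason as $\ZZ$. It is non-empty by \cite[Thm.~1.4]{LM16}. Generating a dense subgroup is a $G_\delta$ condition, and we first show that it is dense in this space.

Let $(T_1,\dots,T_m)$ generate $\R$. Free actions of $\F_m$ have cost $m$ \cite[Cor.~1]{Gab}, so the Schreier graph of almost every class has a cycle. Partition $X$ into invariant sets $X^{(1)},\dots,X^{(m)}$ such that, on $X^{(i)}$, the element $T_i$ is redundant over the group generated by the others.

Applying Proposition \ref{prop:one} on each part, we obtain a nearby tuple whose restriction to each part generates a dense subgroup. By the first half of that proposition, its last element is redundant on all of $X$. A second application gives a nearby tuple which generates a dense subgroup of $[\R]$.

We turn to totipotency. Let $P$ be a finite connected directed graph with labels in $\{1,\dots,m\}$. Assume that each vertex has at most one incoming and at most one outgoing edge of each label, and that at least one of these edges is missing. Balls in Schreier graphs of infinite index subgroups are of this form. An action with infinite orbits is totipotent exactly when almost every orbit contains an injective copy of each such $P$. This is a $G_\delta$ condition, and it implies faithfulness. It remains to prove that it is dense for a fixed $P$.

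We may start from a tuple which generates a dense subgroup. By Proposition \ref{prop:one}, every label then occurs on a cycle in almost every class. We repeat the construction of Proposition \ref{prop:rich} in the Schreier graph, with $N=2m|P|$.

By Lemma \ref{lem:select}, almost every class has a finite connected subgraph $H$ which stays connected after deleting $N$ suitable edges of each label. Choose $|P|$ points outside $H$, and a finite connected subgraph $K$ which contains $H$ and all edges at these points. Delete the chosen edges of $H$ and all the edges at these points, and insert $P$ on the points.

At most $N$ components do not contain $H$. Each has an unmatched half-edge; for the copy of $P$ this is because $P$ has a missing edge. Join each of them to $H$, using a half-edge of $H$ with the same label and the opposite direction. Match the remaining half-edges according to label and direction.

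Performing this on disjoint configurations of small total measure gives a nearby tuple. It still generates $\R$, and it has a copy of $P$ in almost every class. Baire's theorem completes the proof.\qed

\subsection{Proofs of the corollaries}

We use the following standard sliding argument \cite{Gab}. Let $\R_0\subseteq\R$ be ergodic, let $\Psi$ be a graphing in $\R$, and let $A,A'$ be sets of measure at least $\Cost(\Psi)$. Composing the elements of $\Psi$ on both sides with elements of $[[\R_0]]$, by (F1), we can assemble them into one partial isomorphism from a subset of $A$ into $A'$. Its cost is $\Cost(\Psi)$, and together with $\R_0$ it generates $\R_0\vee\R_\Psi$.

\begin{proof}[Proof of Corollary \ref{cor:mate}]
(1) Every $U\in[\R]$ is redundant over $\Gamma$, so Proposition \ref{prop:one} applies. The condition is clearly $G_\delta$.

(2) If $(S,T_2,\dots,T_m)$ generates a dense subgroup, then $T_m$ is redundant. By Lemma \ref{lem:select}, a non-null set of $T_m$-edges can be deleted without disconnecting the classes. This gives the strict inequality.

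Conversely, assume the inequality and let $\epsilon>0$ be small. Cutting the infinite $S$-orbits into long intervals gives a finite relation $\mathcal F\subseteq\R_S$ with a fundamental domain $Y$ of measure less than $1-\Cost(\R_S)+\epsilon$. Take an ergodic $\psi\in[\R_{|Y}]$. Then $\R_0=\mathcal F\vee\R_\psi$ is ergodic and hyperfinite. By (F5), for small $\epsilon$ there is a graphing $\Psi$ such that
$$\R=\R_0\vee\R_\Psi\qquad\text{and}\qquad\mu(Y)+\Cost(\Psi)<m-1.$$
Split $\Psi$ into $m-1$ parts and slide them. We obtain $T_2,\dots,T_m\in[\R]$, with $T_2$ extending $\psi$, whose edges include the slid graphing and a non-null set of further edges. Together with $S$ they generate $\R$, and one of them is redundant over the remaining elements. Proposition \ref{prop:one} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:products}]
(1) Put $c_i=1-1/|\Gamma_i|$. The orbit relation of a free action of $\Gamma_i$ has a treeing of cost $c_i$; for infinite $\Gamma_i$ this follows from \cite{OW}. A dense subgroup cannot act freely. So if the factors of a dense embedding act freely, the union of their treeings has a cycle, and $\Cost(\R)<\sum c_i$. If the factors are finite and one of them does not act freely, its orbit relation already has cost less than $c_i$, and the same inequality holds.

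For the converse we use induction on $n$. Choose an ergodic hyperfinite $\R_0\subseteq\R$. By (F5), choose a graphing $\Psi$ with $\R=\R_0\vee\R_\Psi$ and $1+\Cost(\Psi)<\sum c_i$. By the theorems of Dye and Ornstein--Weiss \cite{OW}, every countable amenable group has a free action in $[\R_0]$, which can be taken to generate $\R_0$ if the group is infinite.

Suppose first that $n=2$ and both groups are finite. Identify $\R_0$ with the product of the transitive relation on $\Gamma_1\times\Gamma_2$ and the orbit relation of an ergodic transformation $T$. Let each $\Gamma_i$ translate its own coordinate. Glue the two sides by the identity on the cells $(g_1,g_2)$ with $g_1=1$ or $g_2=1$, and by $T$ on one further cell.

These edges connect the $\R_0$-classes. They leave unmatched a set of measure $c_1+c_2-1>\Cost(\Psi)$ on each side. Slide $\Psi$ into these sets and match the rest arbitrarily. The gluing is in $\ZZ$, so Theorem \ref{thm:products} applies.

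In the other cases, order the factors so that $c'=c_1+\dots+c_{n-1}\geq1$, and put $\Gamma'=\Gamma_1*\dots*\Gamma_{n-1}$.
\begin{itemize}
\item If $c'=1$, then $\Gamma'$ is infinite and amenable. Let it act freely and generate $\R'=\R_0$, and put $\Psi''=\Psi$.
\item If $c'>1$, split $\Psi$ into $\Psi'$ and $\Psi''$ with $1+\Cost(\Psi')<c'$ and $\Cost(\Psi'')<c_n$. By induction, $\Gamma'$ embeds densely into the full group of $\R'=\R_0\vee\R_{\Psi'}$, with its factors acting freely.
\end{itemize}
In both cases $\Cost(\Psi'')<c_n$. Let $\Gamma_n$ act freely in $[\R_0]$. Choose a set $Y$ which meets almost every $\Gamma_n$-orbit and has measure less than $1-\Cost(\Psi'')$. For the pair $(\Gamma',\Gamma_n)$, gluing by the identity on $Y$ connects the $\R'$-classes. Slide $\Psi''$ into the unmatched half-edges, match the rest arbitrarily, and apply Theorem \ref{thm:products}.

(2) If both factors are finite, then $c_1+c_2>1$, so (1) applies to the ergodic hyperfinite relation. Otherwise let $\R$ come from a free ergodic action of $\Gamma_1\times\Gamma_2$. Commutation provides alternating cycles in every class, so the identity belongs to $\ZZ$ and Theorem \ref{thm:products} applies.
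\end{proof}

\end{document}
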